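\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Om}{\Omega^{\mathrm{Spin}}}
\newcommand{\rOm}{\widetilde{\Omega}^{\mathrm{Spin}}}
\newcommand{\tH}{\widehat{H}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\kerv}{kerv}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{\textbf{Simple homotopy types of\\ smooth projective varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

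\begin{document}
\maketitle

\begin{abstract}
We show that the homotopy type of a smooth complex projective variety
does not determine its simple homotopy type. In every even complex
dimension $n\geq 2$ we construct arbitrarily many homotopy equivalent
projective manifolds, no two of which are simple homotopy equivalent.
For $n=2$ they are spin surfaces with ample canonical bundle and finite
fundamental group, obtained by normalizing surfaces with a triple curve.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Since the work of Reidemeister and Whitehead on lens spaces it has been
known that homotopy equivalent closed manifolds can have different
simple homotopy types. These examples are odd dimensional, and the
first even dimensional ones were found only recently by Nagy, Nicholson
and Powell \cite{nnp}. For smooth $4$-manifolds, Kasprowski, Nicholson
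and Vesel\'a \cite{knv} reduced the stable form of the question to the
comparison of two assembly maps. Examples then came from the work of
Hambleton and \"Unl\"u \cite{hu}, and Kasprowski and Nicholson
\cite{kn} obtained pairs with finite fundamental group. All of these
manifolds are produced by surgery, which provides no complex structure.
To our knowledge it has remained open whether homotopy equivalent
projective manifolds, or compact K\"ahler manifolds, must be simple
homotopy equivalent.

In this paper we answer this question in the negative, already for
surfaces.

\begin{introthm}[see Theorems \ref{t:surf} and \ref{t:even}]\label{ti}
Let $r\geq 2$ be an integer.
\begin{enumerate}
\item There are homotopy equivalent smooth complex projective surfaces
$X_1,\dots,X_r$, no two of which are simple homotopy equivalent. They
are spin, their canonical bundles are ample, and their fundamental
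group is a finite $2$-group.
\item For every even $n\geq 2$ there are $r$ homotopy equivalent smooth
projective $n$-folds with ample canonical bundle, no two of which are
simple homotopy equivalent.
\end{enumerate}
\end{introthm}

Let us comment on the two ingredients of the proof. The first is
geometric. Take a curve $C$ in a projective threefold with finite
fundamental group $\pi$, and normalize a surface of large degree which
is triple along $C$. The result differs from a smooth surface of the
same degree only near $C$, and the difference is a family of plane
cubics with their odd spin structure. The spin bordism class of the
surface therefore remembers the class $x\in H_2(\pi;\Z)$ of $C$, while
its Chern numbers see only the genus and the degree of $C$.

The second ingredient is a suitable pair $(\pi,x)$. We need the surgery
obstruction of $x$ to vanish in $L^h$ and not in $L^s$. We also need
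$x$ to survive in spin bordism, and we must rule out equivalences
inducing any automorphism of $\pi$. We meet all these conditions with
finite quotients of explicit pro-$2$ groups. The non-vanishing in $L^s$
is detected by covers with a prescribed central local monodromy. It is
a variant of results of Oliver \cite{ol} and Milgram--Oliver \cite{mo},
which also underlie \cite{hu}. We do not use the groups of
\cite{hu,kn} or any machine computation.

Section~\ref{s1} recalls what we need about spin $4$-manifolds.
Section~\ref{s2} constructs the surfaces. In section~\ref{s3} we
introduce \emph{admissible} classes and show that they detect simple
surgery obstructions, and in section~\ref{s4} we construct the groups.
Theorem~\ref{ti} is proved in section~\ref{s5}. Section~\ref{s6}
discusses odd complex dimensions, which we do not settle.

\subsection*{Notation and conventions}
\addcontentsline{toc}{subsection}{Notation and conventions}

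\begin{description}
\item[$\Z_2$, $\Q_2$, $\F_2$] - the $2$-adic integers, the $2$-adic
numbers, the field with two elements. An integral homology class and
its reduction modulo $2$ have the same name.
\item[$\tH^n(A)$] - the Tate cohomology of $\Z/2$ acting on $A$. Group
rings carry the involution $g\mapsto g^{-1}$.
\item[$\Wh(R\pi)$, $\Wh'(R\pi)$] - the group $K_1(R\pi)/\pm\pi$ and its
quotient by $SK_1(R\pi)$, for $R=\Z$ or $\Z_2$.
\item[$L^s_n\to L'_n\to L^h_n$] - the simple, weakly simple and free
quadratic $L$-groups.
\item[$\LL$] - the $1$-connective surgery spectrum. Its homotopy groups
in degrees $1,2,3,4$ are $0,\F_2,0,\Z$.
\item[$\tau(f)$] - the Whitehead torsion of a homotopy equivalence $f$.
\end{description}
A tilde over a functor of groups or spaces denotes its reduced part.
Homomorphisms and representations of profinite groups are continuous.

\section{Spin bordism and surgery obstructions}\label{s1}

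This section collects known results. Let $\pi$ be a finite group. Since
$\Om_3=0$, the term $E^2_{2,2}$ of the Atiyah--Hirzebruch spectral
sequence gives a natural homomorphism
$$
\iota : H_2(\pi;\F_2)\longrightarrow \rOm_4(B\pi).
$$
If $x$ is represented by an oriented surface $C\to B\pi$, then
$\iota(x)=[C\times T^2]$, where $T^2$ has its non-bounding spin
structure and $C$ has any spin structure.

We also have $H_2(\pi;\F_2)=\widetilde H_4(B\pi;\LL)$, so that assembly
\cite{ra2} defines a natural homomorphism
$$
\kappa^s : H_2(\pi;\F_2)\longrightarrow L^s_4(\Z\pi).
$$
Its composites with the maps to $L'_4$ and $L^h_4$ are denoted by
$\kappa'$ and $\kappa^h$.

\begin{prop}\label{p:davis}
Let $f:M\to N$ be an orientation preserving homotopy equivalence of
closed smooth spin $4$-manifolds, such that $\tau(f)$ is killed by an
odd integer. For any map $c:N\to B\pi$ there is a class
$y\in\ker\kappa^s$ such that, for suitable spin structures,
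$$
[M,cf]-[N,c]=\iota(y)\quad\text{in }\rOm_4(B\pi).
$$
\end{prop}
\begin{proof}
Let $\kerv(f)\in H^2(N;\F_2)$ be the Kervaire class of the normal
invariant of $f$, and put $y=c_*(\kerv(f)\cap[N])$. The formula is
\cite[Theorem 3.12]{da}. By \cite[Proposition 3.6]{da}, $\kappa^s(y)$
is the image in $L^s_4(\Z\pi)$ of the simple surgery obstruction of $f$
(see also \cite[\S 2.2]{knv}). This obstruction is the image of the
class of $\tau(f)$ in $\tH^5(\Wh(\Z\pi_1N))$. That class vanishes,
since Tate groups have exponent $2$.
\end{proof}

In the other direction we use the following combination of
\cite[Theorem A(iv)]{knv} with the cancellation result of
\cite[\S 1.2]{knv}, which rests on the work of Hambleton and Kreck
\cite{hk}.

\begin{prop}\label{p:cancel}
Let $M$ and $N$ be closed smooth spin $4$-manifolds with finite
fundamental group $\pi$, and with equal signatures and equal Euler
characteristics. Assume that $[M]-[N]\in\iota(\ker\kappa^h)$, and that
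$M$ is homeomorphic to a connected sum $M_0\#(S^2\times S^2)$. Then $M$
and $N$ are homotopy equivalent.
\end{prop}

\section{Surfaces with a triple curve}\label{s2}

In this section we fix a non-trivial finite group $\pi$ and classes
$x_1,\dots,x_r\in H_2(\pi;\Z)$. We realize the classes $\iota(x_j)$ by
projective surfaces with the same Chern numbers.

\subsection{The ambient threefold}

We adapt the Godeaux--Serre construction \cite{se} so that the variety
contains prescribed curves. Represent the $x_j$ by maps $C_j\to B\pi$
from connected compact Riemann surfaces, all of the same genus. Let
$C=\bigsqcup_j C_j$ and let $p:\widetilde C\to C$ be the associated
$\pi$-cover. Choose a line bundle $A$ on $C$, of the same degree on all
components, with $p^*A$ very ample. Let $V$ be the sum of four copies
of $H^0(\widetilde C,p^*A)^\vee$ and put $v=\dim V$. Then
$\widetilde C$ embeds diagonally and equivariantly in $\PP(V)$. It lies
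in the locus where $\pi$ acts freely, and the complement of this locus
has codimension at least $4$.

Let $d$ be a large even multiple of $|\pi|$. The bundle $\mathcal O(d)$
descends to an ample line bundle on $\PP(V)/\pi$, and we may assume
that $\mathcal I_C(d)$ is globally generated. Let $W$ be the common
zero locus of $v-4$ general sections of $\mathcal I_C(d)$. It has
dimension $3$ and avoids the image of the non-free locus. It is smooth
away from $C$ by Bertini's theorem. It is also smooth along $C$: the
twisted conormal bundle of $C$ is globally generated of rank $v-2$, so
$v-4$ general sections become dependent only in codimension $3$.

The preimage of $W$ in $\PP(V)$ is a smooth complete intersection, and
hence is simply connected. Thus $\pi_1(W)=\pi$, and $C_j\subset W$
represents $x_j$. The bundle $\mathcal O(1)$ descends to an ample class
$H$ on $W$, and $H\cdot C_j$ is independent of $j$. Since $d$ and $v$
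are even and the character $\det V$ is a square, equivariant adjunction
gives
$$
K_W=2\theta,
$$
with $\theta$ numerically a multiple of $H$. We give $W$ the spin
structure defined by $\theta$.

\subsection{The surfaces}\label{s22}

Let $b_j:W_j\to W$ be the blow-up of $C_j$, with exceptional divisor
$E_j$. For $e$ large the system $|2eH-3E_j|$ is very ample, and we
choose a smooth member
$$
X_j\in|2eH-3E_j|.
$$
The Lefschetz theorem gives $\pi_1(X_j)=\pi$. By adjunction
$$
K_{X_j}=2(\theta+eH-E_j)|_{X_j}.
$$
So $X_j$ has a distinguished spin structure, and $K_{X_j}$ is ample for
$e$ large. The Chern numbers of $X_j$ depend on $C_j$ only through its
genus, $H\cdot C_j$ and $K_W\cdot C_j$. They are therefore independent
of $j$.

To split off $S^2\times S^2$ we use a Milnor fiber. For $e$ large the
linear system contains a member with an isolated singular point of type
$z_1^2+z_2^3+z_3^7$, by finite determinacy. Nearby smooth members
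contain its Milnor fiber, and all smooth members are diffeomorphic.
This Milnor fiber is simply connected, and its intersection form is the
sum of $-E_8$ and two hyperbolic planes. By Freedman's theorem
\cite[Chapter 10]{fq}, $X_j$ has $S^2\times S^2$ as a topological
connected summand.

\subsection{The bordism class}

Put $\cL=\mathcal O_W(eH)$. If $s$ is a $C^\infty$ section of $\cL^2$
transverse to zero, its zero set $Z(s)$ is stably complex with
canonical bundle $(\theta\otimes\cL)^2$. It thus has a spin structure,
and its spin bordism class over $W$ is independent of $s$.

\begin{prop}\label{p:base}
If $e$ is sufficiently divisible, then $[Z(s)]=0$ in $\rOm_4(B\pi)$.
\end{prop}
\begin{proof}
Taking the zero set of a section of the square of a line bundle defines
a homomorphism
$\Om_6(Y\times\mathbb{CP}^\infty)\to\Om_4(Y)$. It is natural in $Y$ and
vanishes on $\Om_6(Y\times\mathrm{pt})$. So it suffices to show that
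the component of $[W,\cL]$ in $\rOm_6(B\pi\wedge\mathbb{CP}^\infty)$ is
zero. The cells of $\mathbb{CP}^\infty$ filter this group in two steps,
whose graded pieces are subquotients of the finite groups
$\rOm_4(B\pi)$ and $\rOm_2(B\pi)$. The $N$-th power map of
$\mathbb{CP}^\infty$ acts on these pieces by $N$ and $N^2$. If $N$
kills both groups, the second iterate of this map acts by zero. It is
then enough to take $e$ divisible by $N^2$.
\end{proof}

\begin{prop}\label{p:triple}
We have $[X_j]-[Z(s)]=\iota(x_j)$ in $\rOm_4(B\pi)$.
\end{prop}
\begin{proof}
Choose a closed tubular neighborhood $q:\nu\to C_j$ whose boundary is
transverse to $X_j$, with $q$ holomorphic over some disc in $C_j$. Let
$\tilde s$ be the equation of $X_j$. Away from $E_j$ it is a section of
$\cL^2$, and we choose $s$ equal to $\tilde s$ outside a smaller
neighborhood of $C_j$. There the two spin manifolds $X_j$ and $Z(s)$
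coincide. Their difference is therefore bordant over $W$ to
$$
M=\bigl(X_j\cap b_j^{-1}\nu\bigr)\cup-\bigl(Z(s)\cap\nu\bigr),
$$
which maps to $\nu\simeq C_j$. Taking the fiber over a regular value
identifies $\rOm_4(C_j)$ with $\Om_2=\F_2$. By naturality of $\iota$,
we must show that a general fiber of $M\to C_j$ is not a spin boundary.

Take the fiber over a general point of the chosen disc. The fiber of
$q$ is a ball $\Delta\subset\mathbb C^2$, on which we trivialize
$\theta$ and $\cL$. The fiber of $M$ is glued from the zero sets of two
sections, one on $\Delta$ and one on its blow-up at $0$, which agree
near $\partial\Delta$. Any two such pairs of sections are homotopic, so
we may compute the spin bordism class with any transverse pair. We take
the strict transform of $z_1^3+z_2^3$, and a perturbation of
$z_1^3+z_2^3$ equal to $z_1^3+z_2^3-\epsilon$ away from a collar of
$\partial\Delta$.

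The resulting surface is the Milnor fiber $z_1^3+z_2^3=\epsilon$ capped
with three discs, that is, a torus. On the Milnor fiber the spin
structure is the one defined by the trivialization
$$
\operatorname{Res}\frac{dz_1\wedge dz_2}{z_1^3+z_2^3-\epsilon}
$$
of the canonical bundle. This form extends to a translation invariant
form on the projective cubic. A spin structure on a closed surface is
determined by its restriction to the complement of finitely many discs.
So ours is the translation invariant one, which does not bound.
\end{proof}

Any other spin structure on $X_j$ is obtained by twisting with a class
in $H^1(\pi;\F_2)$. Such a twist acts on $\Om_4(B\pi)$. It fixes the
image of $\Om_4$, and it fixes $[C_j\times T^2]$ since it changes only
the spin structure of $C_j$. We arrive at the following statement.

\begin{thm}\label{t:real}
There are smooth projective spin surfaces $X_1,\dots,X_r$ with
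fundamental group $\pi$ and ample canonical bundle such that:
\begin{enumerate}
\item the $X_j$ have the same Chern numbers;
\item each $X_j$ has $S^2\times S^2$ as a topological connected summand;
\item for every spin structure, the class of $X_j$ in $\rOm_4(B\pi)$ is
$\iota(x_j)$.
\end{enumerate}
\end{thm}

\section{Central monodromy and simple obstructions}\label{s3}

A class $\beta\in H^2(\pi;\F_2)$ defines a central extension
$$
1\longrightarrow\{1,z\}\longrightarrow\tpi\longrightarrow\pi
\longrightarrow 1.
$$
A $\pi$-cover of a manifold lifts to $\tpi$ on the complement of a
submanifold dual to $\beta$, with local monodromy $z$. In this section
we show that, under the following condition, the contribution of a
small circle with this monodromy cannot be cancelled in $L^s$.

\begin{df}
Let $\pi$ be a finite or profinite group. The class $\beta$ is
\textbf{admissible} if no $g\in\tpi$ is conjugate to $zg$ or to
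$zg^{-1}$.
\end{df}

The first half of the condition is Bogomolov's \cite{bo}: it says that
commuting elements of $\pi$ have commuting lifts. Admissibility is
preserved by pull-back along homomorphisms.

\begin{prop}\label{p:simple}
Let $\pi$ be a finite $2$-group and let $\beta$ be admissible. Then
$\beta$ vanishes on $\ker\kappa^s\subset H_2(\pi;\F_2)$.
\end{prop}
\begin{proof}
The rings $\Z_2\tpi$ and $\Z_2\pi$ are complete local rings with
residue field $\F_2$. Hence $\Wh(\Z_2\tpi)\to\Wh(\Z_2\pi)$ is onto, and
its kernel $I$ is represented by the units $1+(1-z)a$ with
$a\in\Z_2\tpi$ \cite[Chapter 1]{ol}.

\emph{Step 1: the class of $2z-1$ in $\tH^0(I)$ is not zero.}
Multiplication by $z$ and inversion act on the conjugacy classes of
$\tpi$. By admissibility there is a class function
$\sigma:\tpi\to\{\pm1\}$ with
$$
\sigma(1)=1,\qquad\sigma(zg)=-\sigma(g),\qquad\sigma(g^{-1})=\sigma(g).
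$$
The logarithm is a homomorphism from $K_1(\Z_2\tpi)$ to the
$\Q_2$-vector space on the conjugacy classes \cite[Chapter 2]{ol}.
Extending $\sigma$ linearly, we get a homomorphism
$\ell=\sigma\circ\log:\Wh(\Z_2\tpi)\to\Q_2$ with
$\ell(\bar u)=\ell(u)$. Since $(1-z)^2=2(1-z)$, we have
$$
\log\bigl(1+(1-z)a\bigr)=(1-z)b,\qquad
b=\sum_{k\geq1}\frac{(-2)^{k-1}}{k}\,a^k\equiv a-a^2\pmod 2 .
$$
The augmentation of $b$ is even, so $\sigma(b)$ is even. As
$\sigma((1-z)b)=2\sigma(b)$, we get $\ell(I)\subset4\Z_2$, and
$\ell(u\bar u)\in8\Z_2$ for $u\in I$. For $a=-2$ we find
$\ell(2z-1)=\log(-3)\equiv4\pmod 8$. This proves the claim.

\emph{Step 2: a relative assembly map.}
The $L^h$-groups of both local rings are those of $\F_2$ \cite{wa3}, so
the relative $L^h$-groups vanish. The relative Rothenberg sequence
\cite[\S2.5]{ra1} then gives a natural isomorphism
$L^s_4(\Z_2\tpi\to\Z_2\pi)\simeq\tH^0(I)$. Assembly and completion
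define
$$
\alpha:H_4(B\pi,B\tpi;\LL)\longrightarrow L^s_4(\Z\tpi\to\Z\pi)
\longrightarrow\tH^0(I).
$$
By the Atiyah--Hirzebruch spectral sequence and the relative Hurewicz
theorem, the source is $H_2(B\pi,B\tpi;\F_2)=\F_2$. The image in it of
$y\in H_2(\pi;\F_2)$ is $\beta(y)$. If $\kappa^s(y)=0$, naturality of
assembly gives $\alpha(\beta(y))=0$. It remains to show that $\alpha$
sends the generator to the class of $2z-1$.

\emph{Step 3: the local computation.}
The generator comes from the pair $(\mathrm{pt},B\langle z\rangle)$, so
we may assume $\pi=1$. The relative groups are then the reduced parts
of $H_3(B\langle z\rangle;\LL)=\F_2$ and of
$L^s_3(\Z_2\langle z\rangle)$. Consider the degree one normal map from
the $0$-surgery on the trefoil knot to $S^1\times S^2$, and send the
generator $t$ of $\pi_1(S^1\times S^2)$ to $z$. Over $\Z[t^{\pm1}]$ the
kernel complex resolves the Alexander module. As $\Wh(\Z[t^{\pm1}])=0$,
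it is simple homotopy equivalent to the two-term complex with
differential $t-1+t^{-1}$. Over $\Z_2\langle z\rangle$ it is therefore
contractible, with torsion $(2z-1)^{\pm1}$. The surgery obstruction of
a contractible complex is the image of its torsion under the Rothenberg
map. Hence the class of $2z-1$ lies in the image of $\alpha$. By Step 1
it is the image of the generator.
\end{proof}

\begin{rmk}
Step 1 adapts Oliver's computation of $SK_1(\Z_2\pi)$
\cite[Chapter 8]{ol}. Step 3 is a form of Levine's formula for the Arf
invariant of a knot \cite{le}.
\end{rmk}

\section{A family of pro-$2$ groups}\label{s4}

We now construct an admissible class $\beta$ and an integral class $x$
with $\beta(x)=1$ and $\kappa^h(x)=0$. We work with pro-$2$ groups,
where the computations are simpler, and pass to finite quotients by
compactness.

\subsection{The groups}

Let $J=\Z_2^3$, with $t$ acting by a single unipotent Jordan block. Put
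$U=J\otimes\Z_2^3$, with $t$ acting on the first factor. Let
$u_1,\dots,u_9$ be a basis of $U$, and $\lambda_1,\dots,\lambda_9$ the
dual basis of $U^\vee$. Let $F$ and $F'$ be the free pro-$2$ groups on
$e_1,\dots,e_9$ and on $f_1,\dots,f_9$. We identify their
abelianizations with $U$ and $U^\vee$, and lift $t$ to automorphisms of
$F$ and $F'$. The lifts are unipotent on the Frattini quotients, so
they extend to actions of $\Z_2$. Set
$$
G=F\times F',\qquad\Gamma=G\rtimes\Z_2 .
$$
The abelianization of $G$ extends to crossed homomorphisms
$u:\Gamma\to U$ and $\lambda:\Gamma\to U^\vee$ vanishing on $\Z_2$.
Their cup product is the $2$-cocycle
$$
\gamma(g,h)=u(g)\otimes g\lambda(h)\in U\otimes U^\vee=\End(U).
$$
Let $\beta\in H^2(\Gamma;\F_2)$ be the class of $\tr\gamma$ modulo $2$.

Put $D=\End(U)/\Z_2\cdot\mathrm{id}$, a torsion free module. For
$m\geq1$ let $\Gamma_m$ be the extension of $\Gamma$ by $D$ with
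cocycle $2^m\gamma$. Its elements are pairs $(w,g)\in D\times\Gamma$,
and
$$
(w,g)(w',h)=\bigl(w+gw'+2^m\gamma(g,h),\,gh\bigr).
$$
We keep the name $\beta$ for the pull-back to $\Gamma_m$. The subgroup
$D$ is central in the preimage $G_m$ of $G$. Writing $e_i,f_i$ for
$(0,e_i),(0,f_i)$, we have
\begin{equation}\label{e:comm}
[e_i,f_i]=2^m\,u_i\otimes\lambda_i\in D,\qquad
\prod_{i=1}^9[e_i,f_i]=1 .
\end{equation}
This defines a homomorphism $\pi_1(\Sigma)\to G_m$, where $\Sigma$ is
the closed oriented surface of genus $9$. For any finite quotient $P$
of $\Gamma_m$ we let $x\in H_2(P;\Z)$ be the image of $[\Sigma]$.

A class in $H^2(-;\F_2)$ is evaluated on $\Sigma$ by multiplying the
nine commutators of lifts in the corresponding extension. For $\beta$
the product is $z^{\tr(\mathrm{id})}=z^9=z$. Hence
\begin{equation}\label{e:one}
\beta(x)=1 .
\end{equation}

\subsection{Admissibility and bordism}

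An element of a group is called \emph{real} if it is conjugate to its
inverse.

\begin{prop}\label{p:adm}
The groups $\Gamma$ and $\Gamma_m$ have no real element other than $1$.
The class $\beta$ is admissible on $\Gamma_m$, and on all sufficiently
large finite quotients of $\Gamma_m$.
\end{prop}
\begin{proof}
A non-trivial element has a non-zero leading term in $\Z_2$, in a lower
central quotient of $G$, or in $D$. These are torsion free modules on
which conjugation acts unipotently. So the leading term cannot be sent
to its negative, and the element is not real.

In the extension defined by $\beta$, an element $h$ conjugate to
$zh^{-1}$ has real image in $\Gamma_m$. Then $h\in\{1,z\}$, which is
absurd. It remains to show that commuting elements $(w,g)$ and $(w',h)$
of $\Gamma_m$ have commuting lifts. The commutator of lifts is
continuous, alternating and bimultiplicative on the closed subgroup
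they generate. The image of this subgroup in $\Z_2$ is generated by one
of the two elements. So we may assume that $h\in G$.

Let $t^a$ be the image of $g$ in $\Z_2$, and put $u=u(g)$,
$\lambda=\lambda(g)$, $u'=u(h)$, $\lambda'=\lambda(h)$. Lift $w'$ to
$\End(U)$. Commutation gives $t^au'=u'$, $t^a\lambda'=\lambda'$, and
\begin{equation}\label{e:c}
t^aw't^{-a}-w'+2^m\delta=c\cdot\mathrm{id},\qquad
\delta=u\otimes\lambda'-u'\otimes\lambda,
\end{equation}
for some $c\in\Z_2$. The commutator of the lifts is $z^{\tr\delta}$,
and $2^m\tr\delta=9c$. We show that $c=0$.

Given a vector $\mu$ and a covector $\mu^*$ in a vector space of
dimension at least $3$, there is an endomorphism $A$ of trace $1$ with
$A\mu=0$ and $\mu^*A=0$. Indeed, pick $v\in\ker\mu^*$ outside the span
of $\mu$, and take $A=v\otimes v^*$ with $v^*(\mu)=0$ and $v^*(v)=1$.
If $a=0$ we apply this to $u'$ and $\lambda'$ in $U\otimes\Q_2$. If
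$a\neq0$, then $u'$ and $\lambda'$ are fixed by $t$. Since $J$ and
$J^\vee$ each have a single fixed line, $u'=j\otimes\mu$ and
$\lambda'=j^*\otimes\mu^*$. We apply the construction to $\mu,\mu^*$ in
$\Q_2^3$ and tensor with the identity of $J$.

In both cases we get an endomorphism $A$ of $U\otimes\Q_2$ commuting
with $t^a$, with $Au'=0$, $\lambda'A=0$ and $\tr A\neq0$. Multiplying
\eqref{e:c} by $A$ and taking traces gives $c\tr A=0$, as required.

Finally, for an open normal subgroup $N$ of the extension of
$\Gamma_m$, the pairs $(g,h)$ with $ghg^{-1}\in zh^{\pm1}N$ form a
compact set. These sets have empty intersection, so they are empty for
small $N$.
\end{proof}

\begin{prop}\label{p:survive}
For all sufficiently large finite quotients $P$ of $\Gamma_m$, the
class $\beta$ vanishes on $\ker\iota\subset H_2(P;\F_2)$.
\end{prop}
\begin{proof}
The group $\Gamma$ has cohomological dimension at most $3$. So
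$H^4(Q;\F_2)$ and $H^5(Q;\Q_2/\Z_2)$ have zero colimit over its finite
quotients $Q$. By duality there are finite quotients
$Q''\to Q'\to Q$ of $\Gamma$ such that $\beta$ is defined on $Q$ and
the maps
$$
H_5(Q'';\Z)\to H_5(Q';\Z),\qquad H_4(Q';\F_2)\to H_4(Q;\F_2)
$$
are zero. Let $P$ be large enough to map onto $Q''$, and let
$\iota(y)=0$. The only differentials arriving at $E_{2,2}$ are $d_2$
from $H_4(-;\F_2)$ and $d_3$ from a subgroup of $H_5(-;\Z)$. Hence the
image of $y$ for $Q'$ lies in the image of $d_2$, and its image for $Q$
is zero. Thus $\beta(y)=0$.
\end{proof}

\subsection{Weakly simple $L$-groups in the limit}

For a finite $2$-group $\pi$ let $T(\pi)$ be the torsion subgroup of
the relative group $L'_1(\Z\pi\to\Z_2\pi)$. The groups $L'_n(\Z_2\pi)$
are finite, so there is an exact sequence of finite groups
\begin{equation}\label{e:wall}
L'_1(\Z_2\pi)\longrightarrow T(\pi)\longrightarrow
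L'_0(\Z\pi)_{\mathrm{tors}}\longrightarrow L'_0(\Z_2\pi).
\end{equation}

We recall Wall's computation of $T(\pi)$ (\cite[5.2.2]{wa6}, see also
\cite{ht}). The relative group splits over the simple factors of
$\Q\pi$. Each factor of real type contributes $\Z/2$ to $T(\pi)$, and
the factors of complex or quaternionic type contribute nothing. A
factor of real type is a matrix algebra over a finite layer $E$ of the
cyclotomic $\Z_2$-extension $\Q_\infty/\Q$. The natural map
$\tH^0(K_1(\Q_2\pi))\to T(\pi)$, given by the Rothenberg map and
excision, identifies its contribution with the quotient of
$(E\otimes\Q_2)^\times$ by squares and by
$\mathcal O_E[1/2]^\times$. This quotient is generated by $5$, since
the Artin symbol of $5$ generates $\operatorname{Gal}(\Q_\infty/E)$.

We thus view $T(\pi)$ as the group of additive, Galois invariant,
$\F_2$-valued functions $k$ on real representations of $\pi$ which
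vanish on those admitting an invariant complex structure. Such a $k$ is
the image of the element of $K_1(\Q_2\pi)$ with determinant $5^{k(V)}$
on each irreducible $V$ of real type, and $1$ on the other
irreducibles. Determinants are compatible with restriction of
representations. Hence for any homomorphism $\varphi$ of finite
$2$-groups
\begin{equation}\label{e:push}
(\varphi_*k)(V)=k(\varphi^*V).
\end{equation}

For a finitely generated pro-$2$ group $\Pi$ we define each term of
\eqref{e:wall} as the inverse limit over the finite quotients of $\Pi$.
The sequence stays exact, and \eqref{e:push} still holds.

\begin{prop}\label{p:2adic}
Assume that $\Pi$ has no real element other than $1$, and that
$\Pi^{\ab}$ is torsion free. Then $\widetilde L'_0(\Z_2\Pi)=0$, and
there is a natural isomorphism
$\widetilde L'_1(\Z_2\Pi)\simeq\Pi^{\ab}/2$.
\end{prop}
\begin{proof}
For a finite $2$-group $\pi$ the reduced $L^h$-groups of $\Z_2\pi$
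vanish. So
$\widetilde L'_n(\Z_2\pi)\simeq\tH^{n+1}(\widetilde{\Wh}{}'(\Z_2\pi))$.
Oliver's integral logarithm \cite[Theorems 6.6 and 7.3]{ol} gives a
natural exact sequence of modules with involution
$$
0\longrightarrow\widetilde{\Wh}{}'(\Z_2\pi)\longrightarrow R(\pi)
\longrightarrow\pi^{\ab}\longrightarrow0,
$$
where $R(\pi)$ is the free $\Z_2$-module on the elements $[g]-[1]$, for
$[g]$ a non-trivial conjugacy class. We have $\tH^1(R(\pi))=0$, and
$\tH^0(R(\pi))$ has the non-trivial real classes as a basis. By
compactness, for each finite quotient $\pi$ of $\Pi$ there is a larger
one whose real elements all map to $1$ in $\pi$. Hence
$\varprojlim\tH^*(R(\pi))=0$, and
$\widetilde L'_n(\Z_2\Pi)\simeq\varprojlim\tH^n(\pi^{\ab})$. The
involution on $\pi^{\ab}$ is $-1$. So the limit is the $2$-torsion of
$\Pi^{\ab}$ for $n=0$, and is $\Pi^{\ab}/2$ for $n=1$.
\end{proof}

For such a group, a homomorphism to $\Pi$ from the fundamental group of
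a closed oriented surface has an obstruction $\kappa'$ in the reduced
part of $L'_0(\Z\Pi)_{\mathrm{tors}}$. By \eqref{e:wall} this
obstruction lifts to $T(\Pi)$.

\subsection{Vanishing of the homotopy obstruction}

\begin{prop}\label{p:vanish}
For every finite quotient $P$ of $\Gamma_m$ we have $\kappa^h(x)=0$.
\end{prop}
\begin{proof}
We construct a lift of $\kappa'[\Sigma]$ to $T(\Gamma_m)$ and show that
it is zero.

\emph{Step 1: tori.} Let $k_0\in T(\Z_2^2)$ lift the obstruction of the
torus $\Z^2\to\Z_2^2$. The two coordinate projectors $p_1,p_2$ kill the
fundamental class, so we may replace $k_0$ by
$(1-p_{1*})(1-p_{2*})k_0$. The irreducibles of real type are the four
characters $(\pm1,\pm1)$. By \eqref{e:push}, $k_0$ now vanishes on all
of them except perhaps $(-1,-1)$, where it takes a value
$\varepsilon\in\F_2$.

In $G$ the elements $e_i$ and $f_i$ commute, and $[\Sigma]$ is the sum
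of the nine corresponding tori. Its obstruction therefore has the lift
$k_G=\varepsilon n\in T(G)$, where
$$
n(V)=\sum_{i=1}^9\dim\{v\in V\mid e_iv=f_iv=-v\}\pmod 2 .
$$

\emph{Step 2: lifting to $\Gamma_m$.} Let $S\subset G_m$ be the closed
subgroup generated by the $e_i$ and the $f_i$. It has $18$ generators
and maps onto $G$, so $S^{\ab}\simeq G^{\ab}=\Z_2^{18}$. By
Propositions \ref{p:adm} and \ref{p:2adic}, $\kappa'[\Sigma]$ has a
lift $k_S\in T(S)$, and $L'_1(\Z_2S)\to L'_1(\Z_2G)$ is bijective. By
\eqref{e:wall} we can thus choose $k_S$ with image $k_G$. Let $k$ be
the image of $k_S$ in $T(\Gamma_m)$.

Let $V$ be a real representation of $\Gamma_m$, and write
$V=V_0\oplus V_1$, where $V_0$ is the subspace fixed by $2D$. The
central subgroup $D$ of $G_m$ acts on $V_1\otimes\mathbb C$ through
non-real characters only. So $V_1$ has a $G_m$-invariant complex
structure, and $k_S(V_1)=0$. Since $m\geq1$ we have
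$\Gamma_m/2D=(D/2D)\rtimes\Gamma$, and $S$ maps into the subgroup
$\Gamma$ by its projection to $G$. Restricting $V_0$ to this subgroup
we obtain
$$
k(V)=k_S(V_0)=k_G(V_0)=\varepsilon\,n(V_0).
$$
It remains to prove that $n$ vanishes on representations of $G$ which
extend to $\Gamma$.

\emph{Step 3: parity.} Decompose $V_0\otimes\mathbb C$ into irreducible
representations $\psi\boxtimes\psi'$ of $F\times F'$, and define $n$ on
them using complex dimensions. Complex conjugation preserves
multiplicities and $n$, so only self-conjugate constituents contribute.
If $\psi$ is self-conjugate, then $\det\psi$ takes values in
$\{\pm1\}$, and $\det\psi(g)$ records the parity of the multiplicity of
the eigenvalue $-1$ of $\psi(g)$. Regard $\det\psi$ as an element of
$U^\vee/2$ and $\det\psi'$ as an element of $U/2$. Then
$$
n(\psi\boxtimes\psi')=\langle\det\psi,\det\psi'\rangle .
$$
This expression is invariant under $t$. So are the multiplicities,
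because $V_0$ is a representation of $\Gamma$. The orbits of $t$ have
$2$-power size, so only the constituents fixed by $t$ contribute. For
these, $\det\psi$ and $\det\psi'$ are fixed by $t$. All Jordan blocks
of $t$ on $U/2$ have size $3$, so a fixed vector lies in the image of
$t-1$. It is therefore killed by every fixed covector.

Thus $n(V_0)=0$ and $k=0$. It follows that $\kappa'(x)=0$ for every
finite quotient of $\Gamma_m$, and hence that $\kappa^h(x)=0$.
\end{proof}

\section{Simple homotopy types of projective varieties}\label{s5}

We can now combine the two constructions, first for surfaces and then
in higher dimensions.

\subsection{The case of surfaces}

Choose inductively integers $m_j\geq1$ and finite quotients $P_j$ of
$\Gamma_{m_j}$, for $1\leq j\leq r$, such that:
\begin{itemize}
\item $2^{m_j}\geq|P_i|$ for all $i<j$;
\item $\beta$ descends to a class $\beta_j\in H^2(P_j;\F_2)$ which is
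admissible and vanishes on $\ker\iota$.
\end{itemize}
This is possible by Propositions \ref{p:adm} and \ref{p:survive}. Let
$\pi=P_1\times\dots\times P_r$, and let $x_j\in H_2(\pi;\Z)$ be the
class $x$ of the $j$-th factor. Let $X_1,\dots,X_r$ be the surfaces
given by Theorem~\ref{t:real}.

\begin{thm}\label{t:surf}
With the notation above:
\begin{enumerate}
\item the surfaces $X_1,\dots,X_r$ are homotopy equivalent;
\item if $i\neq j$ and $f:X_j\to X_i$ is a homotopy equivalence, then
no odd multiple of $\tau(f)$ is zero. In particular $f$ is not simple.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)$ We have $[X_i]-[X_j]=\iota(x_i-x_j)$, and $\kappa^h(x_i-x_j)=0$
by Proposition~\ref{p:vanish} and naturality. The other hypotheses of
Proposition~\ref{p:cancel} hold by Theorem~\ref{t:real}.

$(2)$ Suppose that an odd integer kills $\tau(f)$. Replacing $f$ by a
homotopy inverse, we may assume $i<j$. We may also assume that $f$
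preserves orientations, since reversing the orientation of $X_j$ does
not change the class $\iota(x_j)$, which has order at most $2$.

Let $c:X_i\to BP_i$ be given by the projection $\pi\to P_i$, and let
$\varphi:\pi\to P_i$ be the homomorphism induced by $cf$. By
Proposition~\ref{p:davis} and Theorem~\ref{t:real}(3), there is
$y\in H_2(P_i;\F_2)$ with
$$
\kappa^s(y)=0,\qquad\iota(\varphi_*x_j-c_*x_i-y)=0 .
$$
Proposition~\ref{p:simple} gives $\beta_i(y)=0$. As $\beta_i$ vanishes
on $\ker\iota$, equation \eqref{e:one} gives
$$
\beta_i(\varphi_*x_j)=\beta_i(c_*x_i)=1 .
$$
On the other hand, by \eqref{e:comm} each commutator $[e_k,f_k]$ in
$P_j$ is a $2^{m_j}$-th power, so it is killed by $\varphi$. Thus
$\varphi(e_k)$ and $\varphi(f_k)$ commute. Since $\beta_i$ is
admissible their lifts commute too, and $\beta_i(\varphi_*x_j)=0$. This
is a contradiction.
\end{proof}

\begin{rmk}
By Chapman's theorem \cite{ch} the $X_j$ are pairwise non-homeomorphic.
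The proof of $(2)$ uses only their bordism classes. So they remain
pairwise distinct up to simple homotopy equivalence after connected sum
with any number of copies of $S^2\times S^2$.
\end{rmk}

\subsection{The case of even dimension}

Let $n\geq4$ be even, and let $B$ be the product of $(n-2)/2$ copies of
Mumford's fake projective plane \cite{mu}. This is a product of compact
quotients of the complex $2$-ball. It is aspherical, its canonical
bundle is ample, and $\chi(B)=3^{(n-2)/2}$ is odd.

\begin{thm}\label{t:even}
The $n$-folds $X_j\times B$ have ample canonical bundle and are
homotopy equivalent. No two of them are simple homotopy equivalent.
\end{thm}
\begin{proof}
Only the last assertion needs an argument. Let
$g:X_j\times B\to X_i\times B$ be a simple homotopy equivalence. The
elements of finite order in $\pi\times\pi_1(B)$ form the subgroup
$\pi$, so $g$ induces an automorphism of $\pi_1(B)$. By Mostow rigidity
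\cite{mos} it comes from a diffeomorphism of $B$. Composing $g$ with
the inverse of this diffeomorphism and using that $B$ is aspherical, we
may assume after a homotopy that $g(p,b)=(g_b(p),b)$.

Each $g_b:X_j\to X_i$ is then a homotopy equivalence. The sum formula
over the cells of $B$ gives \cite{an}
$$
\tau(g)=\chi(B)\cdot\mathrm{incl}_*\tau(g_b).
$$
The map $\mathrm{incl}_*:\Wh(\Z\pi)\to\Wh(\Z[\pi\times\pi_1B])$ is
split injective. So the odd integer $\chi(B)$ kills $\tau(g_b)$, and
$i=j$ by Theorem~\ref{t:surf}.
\end{proof}

\section{Towards odd complex dimensions}\label{s6}

Homotopy equivalent curves are diffeomorphic, so dimension $2$ in
Theorem~\ref{ti} is the smallest possible. We do not know whether there
are examples in odd complex dimension $n\geq3$. Products do not provide
them. A projective manifold $B$ of odd dimension has even Euler
characteristic, so the torsion of $f\times\mathrm{id}_B$ is an even
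multiple of $\tau(f)$, and the Tate cohomology class that we detect
vanishes. One could try to replace the triple curve by a singular locus
of dimension two, and $H_2(\pi)$ by $H_4(\pi)$. This would also require
control of the higher homotopy groups of the resolution, which for
surfaces is supplied by Proposition~\ref{p:cancel}.

\begin{thebibliography}{99}
\bibitem{an} D. R. Anderson, \emph{The Whitehead torsion of a
fiber-homotopy equivalence}, Michigan Math. J. 21 (1974).
\bibitem{bo} F. Bogomolov, \emph{The Brauer group of quotient spaces by
linear group actions}, Izv. Akad. Nauk SSSR Ser. Mat. 51 (1987).
\bibitem{ch} T. A. Chapman, \emph{Topological invariance of Whitehead
torsion}, Amer. J. Math. 96 (1974).
\bibitem{da} J. F. Davis, \emph{The Borel/Novikov conjectures and
stable diffeomorphisms of 4-manifolds}, Fields Inst. Commun. 47 (2005).
\bibitem{fq} M. Freedman, F. Quinn, \emph{Topology of 4-manifolds},
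Princeton Univ. Press, 1990.
\bibitem{hk} I. Hambleton, M. Kreck, \emph{Cancellation of hyperbolic
forms and topological four-manifolds}, J. Reine Angew. Math. 443 (1993).
\bibitem{ht} I. Hambleton, L. Taylor, \emph{A guide to the calculation
of the surgery obstruction groups for finite groups}, Ann. of Math.
Stud. 145, 2000.
\bibitem{hu} I. Hambleton, \"O. \"Unl\"u, \emph{Closed manifold surgery
obstructions and the Oozing Conjecture}, arXiv:2602.05003.
\bibitem{kn} D. Kasprowski, J. Nicholson, \emph{Simple homotopy types
of smooth four-manifolds with finite fundamental group},
arXiv:2610.32706.
\bibitem{knv} D. Kasprowski, J. Nicholson, S. Vesel\'a, \emph{Stable
equivalence relations on 4-manifolds}, arXiv:2405.06637.
\bibitem{le} J. Levine, \emph{Polynomial invariants of knots of
codimension two}, Ann. of Math. 84 (1966).
\bibitem{mo} R. J. Milgram, R. Oliver, \emph{A remark on surgery in
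codimension-two}, $K$-Theory 3 (1990).
\bibitem{mos} G. D. Mostow, \emph{Strong rigidity of locally symmetric
spaces}, Ann. of Math. Stud. 78, 1973.
\bibitem{mu} D. Mumford, \emph{An algebraic surface with $K$ ample,
$(K^2)=9$, $p_g=q=0$}, Amer. J. Math. 101 (1979).
\bibitem{nnp} C. Nagy, J. Nicholson, M. Powell, \emph{Simple homotopy
types of even dimensional manifolds}, arXiv:2312.00322.
\bibitem{ol} R. Oliver, \emph{Whitehead groups of finite groups},
London Math. Soc. Lecture Note Ser. 132, 1988.
\bibitem{ra1} A. Ranicki, \emph{Exact sequences in the algebraic theory
of surgery}, Princeton Univ. Press, 1981.
\bibitem{ra2} A. Ranicki, \emph{Algebraic $L$-theory and topological
manifolds}, Cambridge Univ. Press, 1992.
\bibitem{se} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es
alg\'ebriques en caract\'eristique $p$}, Symposium internacional de
topolog\'ia algebraica, Mexico, 1958.
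\bibitem{wa3} C. T. C. Wall, \emph{On the classification of Hermitian
forms III. Complete semilocal rings}, Invent. Math. 19 (1973).
\bibitem{wa6} C. T. C. Wall, \emph{Classification of Hermitian forms
VI. Group rings}, Ann. of Math. 103 (1976).
\end{thebibliography}

\end{document}
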